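\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,booktabs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\law}{\operatorname{law}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\title{Sums of dependent log-concave random variables:\\ no simple criterion for mixability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given three laws, can the first two be coupled so that their sum has the third? Simple answers are known under several shape assumptions, and finding one for unimodal densities is a standing problem in risk aggregation. We show that even log-concavity does not simplify the question. Every instance with bounded supports embeds in an instance with three log-concave densities, and also in the complete mixability problem for a single unimodal density. It follows that, for each fixed $n\ge3$, joint mixability of $n$ log-concave densities and $n$-complete mixability of a unimodal density are PSPACE-hard. Without any complexity assumption, no family of dual inequalities with a bounded number of polynomial pieces, of bounded degree, decides mixability of log-concave triples or of unimodal densities.
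\end{abstract}

\noindent 2020 Mathematics Subject Classification: Primary 60E05; Secondary 60E15, 49Q22, 68Q17.

\section{Introduction}\label{sec:intro}

Two risks have known laws $F$ and $G$, and someone proposes a law $H$ for their total. Is there a dependence structure under which the proposal is correct? After a change of sign, this asks whether three given laws admit a coupling with constant sum. Laws $F_1,\dots,F_n$ that admit such a coupling are called \emph{jointly mixable}, and a law is \emph{$n$-completely mixable} if $n$ copies of it are jointly mixable. Sharp risk bounds under dependence uncertainty typically rest on one of these properties \cite{WW11,WW16,BLLW}.

The main criteria come from assumptions on shape. Symmetric unimodal densities are completely mixable \cite{RU}, and so are concave densities when $n\ge3$ \cite{PWW}. For densities that are all decreasing, one condition on the means and the supports decides joint mixability \cite{WW11,WW16}. Unimodal densities were the natural next case. In his survey of the subject, Wang asks under what conditions a unimodal law on a bounded interval is $n$-completely mixable \cite[Open Problem~10]{Wang}.

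Two uniform summands give some reason for optimism. Chaudhary and Khandelwal \cite{CK} characterize the laws of their sum by an infinite family of joint tail bounds, and show that two-point laws can need arbitrarily many thresholds. These complications disappear for regular laws. Convex order decides when the density of the sum is at most one \cite{CK} (see \cite{LLY} for the lattice form), and the support and the mean decide when it is unimodal \cite{MWW}. One might hope that, for general marginals too, the difficulty comes only from atoms, gaps and oscillation.

This paper shows that it does not. From any triple of laws with bounded supports we build a triple of \emph{log-concave} densities that has the same answer (Theorem~\ref{thm:lc}). For each $n\ge3$ we also build one unimodal density that is $n$-completely mixable exactly when the original answer is yes (Theorem~\ref{thm:uni}). Both constructions are explicit and quantitative. So these two shape classes contain the whole three-marginal problem.

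Two consequences give a negative answer to Wang's question, in the sense that no simple condition exists. The first is computational. For piecewise polynomial densities and each fixed $n\ge3$, joint mixability of log-concave densities and complete mixability of a unimodal density are PSPACE-hard (Theorem~\ref{thm:hard}). So is the high-precision computation of the smallest variance or expected shortfall of a sum of three log-concave risks (Corollary~\ref{cor:risk}). The second consequence is unconditional. For every $d$, there are non-mixable examples in both classes that satisfy every dual inequality whose test functions have at most $d$ polynomial pieces of degree at most $d$ (Theorem~\ref{thm:pieces}). The dual bounds of \cite{EP}, for instance, use three linear pieces.

The earlier hardness results closest to ours have a different source. Mixability of integer matrices \cite{Haus} and reconstruction of a permutation from its X-ray \cite{BDGV} are NP-complete because the coupling must be given by permutations. The hardness results of \cite{AB} for multimarginal transport let the number of marginals grow. If arbitrary couplings are allowed, $n$ is fixed, and the laws are lists of atoms, mixability is a linear program of polynomial size. Here arbitrary couplings are allowed, three marginals suffice, and the marginals are log-concave.

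Both embeddings use the same idea. We hide a copy of the given instance, with very small weight, in a large background coupling. The background provides the shape. It is arranged to be almost tight for a dual inequality, so that it has no room left to repair a defect in the copy. Apart from this, the proofs use Kantorovich duality \cite{Kellerer}, the log-concavity of convolutions \cite{Prekopa}, and a theorem of Fearnley and Jurdzi\'nski on counter automata \cite{FJ}.

Section~\ref{sec:setup} contains the preliminaries. Sections~\ref{sec:lc} and~\ref{sec:uni} give the embeddings, and Sections~\ref{sec:hard} and~\ref{sec:pieces} draw the two consequences.

\section{Setup and certificates}\label{sec:setup}

\subsection{Notation}
All laws have bounded support. A triple of laws $T=(F,G,H)$ is \emph{balanced} if the mean of $H$ is the sum of the means of $F$ and $G$. Its \emph{defect} is
\[
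\Delta(T)=\min\bigl\{\E|X+Y-S|:\ X\sim F,\ Y\sim G,\ S\sim H\bigr\},
\]
where the minimum is over all couplings. It is attained, by weak compactness. We call $T$ \emph{attainable} if $\Delta(T)=0$. A balanced triple is attainable if and only if the laws of $X$, $Y$ and $-S$ are jointly mixable.

A law is \emph{elementary} if it is a finite mixture of point masses and uniform laws on intervals, with rational weights, locations and endpoints. A piecewise polynomial density is encoded by its rational breakpoints and the full list of its rational coefficients. All numbers are written in binary.

The letters $c$ and $C$ denote positive absolute constants, which may change from line to line. Let $\varrho$ be the density of the average of four independent standard uniform variables. It is a log-concave $C^2$ cubic spline supported on $[0,1]$. Put $\varrho_t(x)=\varrho(x/t)/t$, and let $\zeta(x)=\min\{1,(2-|x|)^+\}$, a cutoff that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$.

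\subsection{Smoothing and duality}
Both embeddings start from a balanced triple $T_0=(F_0,G_0,H_0)$ of laws on $[-\frac12,\frac12]$ and a large integer $\ell$. Put $\gamma=2^{-\ell}$ and $t=\gamma/16$, and define the densities
\begin{equation}\label{eq:g}
g_1=F_0*\varrho_t,\qquad g_2=G_0*\varrho_t,\qquad g_3=H_0*\varrho_t*\varrho_t .
\end{equation}
They form a balanced triple on $[-1,1]$, they are $C^2$, and
\begin{equation}\label{eq:gbound}
|g_i|,\ |g_i'|,\ |g_i''|\ \le\ C\gamma^{-3}.
\end{equation}
Throughout, $A_i$ is a random variable with density $g_i$.

\begin{lem}[Certificates]\label{lem:cert}
\begin{enumerate}[label=(\roman*)]
\item If $T_0$ is attainable, the $A_i$ can be coupled so that $A_1+A_2=A_3$.
\item If $\Delta(T_0)\ge\gamma$, there are $1$-Lipschitz functions $u,v,w$ on $\R$, bounded by $5$ in absolute value on $[-2,2]$, such that
\begin{equation}\label{eq:cert}
w(a+b)\le u(a)+v(b)\quad(a,b\in\R),\qquad \E u(A_1)+\E v(A_2)-\E w(A_3)<-\gamma/2 .
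\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
(i) Add independent variables with density $\varrho_t$ to the two summands.

(ii) The smoothing moves the three variables by at most $t$, $t$ and $2t$. By gluing couplings, the smoothed triple has defect at least $\gamma-4t>\gamma/2$. Kantorovich duality for a continuous cost on a product of compact spaces \cite{Kellerer} gives continuous $u,v,w$ on $[-1,1]$ that satisfy the second inequality of \eqref{eq:cert} and
\[
w(z)-u(a)-v(b)\le|a+b-z| .
\]
Replace $u$ by the smallest function on $\R$ that satisfies this constraint, given $v$ and $w$. Do the same for $v$, and then replace $w$ by the largest such function on $\R$. The new functions are finite and $1$-Lipschitz, and both inequalities of \eqref{eq:cert} hold. After adding constants we may assume $u(0)=v(0)=0$. Then $w(0)\le0$, and $w(0)+1\ge\E w(A_3)>-2$. The bound $5$ follows.
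\end{proof}

\section{Three log-concave densities}\label{sec:lc}

\begin{thm}[Log-concave embedding]\label{thm:lc}
There is an absolute constant $\ell_0$ with the following property. For every balanced triple $T_0$ on $[-\frac12,\frac12]$ and every $\ell\ge\ell_0$, the triple $T_\ell=(F,G,H)$ defined in \eqref{eq:FGH} is balanced and has log-concave densities. Moreover:
\begin{enumerate}[label=(\roman*)]
\item if $\Delta(T_0)=0$, then $\Delta(T_\ell)=0$;
\item if $\Delta(T_0)\ge2^{-\ell}$, then $\Delta(T_\ell)\ge2^{-\ell^3}$;
\item if the laws of $T_0$ are elementary, the densities of $T_\ell$ are piecewise polynomial and can be computed in time polynomial in $\ell$ and the size of $T_0$.
\end{enumerate}
\end{thm}

In particular, for all large $\ell$, the triple $T_\ell$ is attainable if and only if $T_0$ is.

\subsection{The construction}
Think of $X$ as a starting point, of $Y\ge0$ as a jump, and of $S=X+Y$ as the landing point. Almost all of the background starts and lands in $[-1,1]$. The copy of $T_0$ starts just to the left of this interval and lands just to the right of it. Put
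\[
r=\ell^2,\quad k=\ell^3,\quad N=k+r,\quad \tau=\gamma^{10},\quad \eps=4^{-r},\quad \delta=\gamma^7(3/4)^N .
\]
Every estimate below is for $\ell$ larger than an absolute constant. Fix a $C^2$ spline $\chi$ with rational data such that $0\le\chi\le1$, $\chi=1$ on $[-\frac1{32},\frac1{32}]$, and $\chi=0$ outside $[-\frac1{16},\frac1{16}]$. Let
\[
m(x)=c_k\Bigl(1-\frac{x^2}4\Bigr)^k\quad(|x|\le2),\qquad \lambda(y)=\frac{N+1}8\Bigl(1-\frac y8\Bigr)^N\quad(0\le y\le8),
\]
both extended by zero, where $c_k$ is chosen so that $\int m\chi=1$. Then $1\le c_k\le Ck$, and
\begin{equation}\label{eq:tail}
\int_y^8\lambda=(1-y/8)^{N+1}.
\end{equation}
The background is the measure $\mu=\mu_1+\mu_2+\mu_3$ on pairs $(x,y)$, with three parts.
\begin{itemize}
\item \emph{Short jumps.} $\mu_1$ has density $m(x)\chi(x)\lambda(y)$ for $0\le y\le\frac1{16}$.
\item \emph{Long jumps.} Under $\mu_2$, the jump $y$ has density $\lambda$ on $(\frac1{16},2+10\gamma]$. Given $y$, the start is $x=-\frac12\min(y,2)+\xi$, where $\xi$ has density $\varrho_\tau$.
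\item \emph{Tiny jumps.} $\mu_3$ has density $m(x)(1-\chi(x))\varrho_\eps(y)$.
\end{itemize}
The mass of $\mu_1+\mu_2$ is at most $1$, and the mass of $\mu_3$ is at most $4c_k(1-2^{-12})^k$. Hence $Z=\mu(\R^2)+\delta\le2$. Write $\mu^x$, $\mu^y$ and $\mu^{x+y}$ for the images of $\mu$ under the three indicated maps, and define
\begin{equation}\label{eq:FGH}
\begin{aligned}
ZF&=\mu^x+\delta\,\law\bigl(-1-\gamma(5+A_1)\bigr),\\
ZG&=\mu^y+\delta\,\law\bigl(2+\gamma(8+A_3)\bigr),\\
ZH&=\mu^{x+y}+\delta\,\law\bigl(1+\gamma(3+A_2)\bigr).
\end{aligned}
\end{equation}
We call the three terms with weight $\delta$ the \emph{copy}. In the copy, start plus jump equals landing point exactly when $A_1+A_2=A_3$. So $T_\ell$ is balanced, and Lemma~\ref{lem:cert}(i) gives part (i) of the theorem.

For part (iii), the densities arise from the input and from piecewise polynomials of degree $O(k)$ by a bounded number of products, rational piecewise affine substitutions, convolutions and integrations. The parameters have polynomially many digits, so all of this can be done exactly in polynomial time.

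\subsection{Log-concavity}

\begin{lem}[Shape]\label{lem:shape}
The laws $F$, $G$ and $H$ have log-concave densities.
\end{lem}

\begin{proof}
Let $\rho$ be either $m$ on $[-\frac32,\frac32]$ or $\lambda$ on $[0,2+10\gamma]$. In both cases $(\log\rho)''\le-k/64$ and $|(1/\rho)^{(i)}|\le Ck^i/\rho$ for $i\le2$. Call a $C^2$ function $e\ge0$ \emph{negligible} with respect to $\rho$ if $|e|,|e'|,|e''|\le C\gamma\rho$ pointwise. In that case $|(e/\rho)''|\le Ck^2\gamma\le1$. Suppose now that
\begin{equation}\label{eq:form}
f=\rho h+e,\qquad h\in C^2,\quad h\ge c,\quad |h''|\le C,\quad e\text{ negligible}.
\end{equation}
Since $(\log\phi)''\le\phi''/\phi$ for positive $\phi$, we get $(\log f)''\le-k/64+C<0$. We put each of the three densities in the form \eqref{eq:form}.

\emph{Step 1: the copy is negligible.} By \eqref{eq:gbound}, its three densities and their first two derivatives are at most $C\delta\gamma^{-6}=C\gamma(3/4)^N$. They are supported within $10\gamma$ of $-1$, of $2$ and of $1$, respectively. Since $k\gamma\to0$, the relevant function $m$ or $\lambda$ is at least $c(3/4)^N$ there.

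\emph{Step 2: the long jumps are negligible in $F$ and $H$.} Consider a point $z$ at which $\mu_2^x$ or $\mu_2^{x+y}$ has positive density. Then $\frac1{32}-\tau\le|z|\le1+11\gamma$. Put $s=\min(|z|-\tau,1)$, so that $\frac1{64}\le s\le1$. Only jumps $y\ge2s$ contribute at $z$. By \eqref{eq:tail}, their mass is at most
\[
(1-s/4)^{k+r}\ \le\ (1-s^2/4)^k\,(255/256)^r\ \le\ 2m(z)\,(255/256)^r,
\]
where the last step uses $c_k\ge1$ and $0\le|z|-s\le11\gamma$. The density at $z$ is an integral of translates of $\varrho_\tau$ over these jumps. So the density and its first two derivatives are at most $C\tau^{-3}(255/256)^r\,m(z)\le\gamma\,m(z)$.

\emph{Step 3: the law $G$.} Because $\int m\chi=1$, the short and long jumps together give exactly $\lambda$ on $[0,2+10\gamma]$. The tiny jumps give a multiple of $\varrho_\eps$. This term and its first two derivatives are at most $C\eps^{-3}c_k(1-2^{-12})^k\le\gamma$, and $\lambda\ge1$ on its support. So $ZG$ has the form \eqref{eq:form}, with $\rho=\lambda$ and $h=1$, on its whole support.

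\emph{Step 4: the law $F$.} The short and tiny jumps give $m\cdot(J\chi+1-\chi)$, where $J=\int_0^{1/16}\lambda\in[\frac12,1]$. So $ZF$ has the form \eqref{eq:form} on $[-\frac32,\frac32]$. For $|x|\ge\frac54$ its density is $m$.

\emph{Step 5: the law $H$.} For $|z|\le\frac32$ and $0\le y\le\frac1{16}$ put $R(z,y)=m(z-y)/m(z)$. The short and tiny jumps give the density $m\cdot(h_1+h_2)$, where
\[
h_1(z)=\int_0^{1/16}\chi(z-y)R(z,y)\lambda(y)\,dy,\qquad
h_2(z)=\int_0^\eps\bigl(1-\chi(z-y)\bigr)R(z,y)\varrho_\eps(y)\,dy .
\]
The first two $z$-derivatives of $\log R$ are $O(ky)$. Hence $|\partial_z^iR|\le C(1+ky)^iR$ for $i\le2$. For $y\le1/k$ we have $c\le R\le C$, and this gives $|h_2''|\le C$.

If $z-y$ lies in the support of $\chi$, then $z$ and $z-y$ lie in $[-\frac18,\frac18]$. On that interval $|(\log m)'|\le k/15$, so $R\le e^{ky/15}$. Also $\lambda(y)\le2ke^{-ky/8}$. Therefore
\[
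|h_1''|\le C\int_0^\infty(1+ky)^2e^{ky/15-ky/8}\,k\,dy\le C .
\]
For a lower bound, keep only $y\le1/k$, where $\lambda\ge ck$. This gives $h_1\ge c\chi-C/k$. Similarly $h_2\ge c(1-\chi)-C\eps$. So $h_1+h_2\ge c$, and $ZH$ has the form \eqref{eq:form} on $[-\frac32,\frac32]$. For $|z|\ge\frac54$ its density is $m*\varrho_\eps$, which is log-concave \cite{Prekopa}.

Each density is positive on the interior of an interval and vanishes outside that interval. Its logarithm is concave on overlapping open subintervals that cover the interior, so it is concave.
\end{proof}

\subsection{The background cannot repair the copy}
Assume now that $\Delta(T_0)\ge\gamma$, and take $u,v,w$ from Lemma~\ref{lem:cert}(ii). We combine them into a single function.

\begin{lem}[One potential]\label{lem:theta}
There is an $L$-Lipschitz function $\theta$ on $\R$, with $L=76/\gamma$, that vanishes on $[-1,1]$ and satisfies
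\begin{equation}\label{eq:theta}
D(x,y):=\theta(x+y)-\theta(x)-\theta(y-1)\ \ge\ 0\qquad(x\in\R,\ y\ge0)
\end{equation}
and
\begin{equation}\label{eq:gain}
\E\,\theta\bigl(1+\gamma(3+A_2)\bigr)-\E\,\theta\bigl(-1-\gamma(5+A_1)\bigr)-\E\,\theta\bigl(1+\gamma(8+A_3)\bigr)<-\gamma/2 .
\end{equation}
\end{lem}

\begin{proof}
For $a,b\ge0$ define
\[
p(b)=\zeta(b-8)\bigl(10+w(b-8)\bigr)-\zeta(b-3)\bigl(10-v(b-3)\bigr),\qquad q(a)=\sup_{b\ge0}\bigl(p(a+b)-p(b)\bigr).
\]
The two terms of $p$ have disjoint supports. Both $p$ and $q$ vanish at $0$, are $16$-Lipschitz, and are bounded by $30$ in absolute value. We claim that
\begin{equation}\label{eq:q}
q(5+a)\le20+u(a)\qquad(|a|\le1).
\end{equation}
Indeed, for $b\ge-3$,
\[
p(8+a+b)-p(3+b)\ \le\ \zeta(a+b)\bigl(10+w(a+b)\bigr)+\zeta(b)\bigl(10-v(b)\bigr).
\]
If neither cutoff vanishes, the right side is at most $20+w(a+b)-v(b)\le20+u(a)$. Otherwise it is at most $15\le20+u(a)$.

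Let $\sigma=0$ on $[-1,1]$, and let $\sigma(1+\gamma b)=p(b)$ and $\sigma(-1-\gamma a)=-q(a)$ for $a,b\ge0$. Put
\[
\theta=M\Lambda+\sigma,\qquad \Lambda(x)=(x-1)^+-(-1-x)^+,\qquad M=60/\gamma .
\]
Since $\sigma$ is $16/\gamma$-Lipschitz, $\theta$ is nondecreasing and $L$-Lipschitz. For $0\le y\le2$ we have $\theta(y-1)=0$, so \eqref{eq:theta} follows from monotonicity.

Let $y>2$, and let $s$ be the distance from $x$ to $[1-y,-1]$. The contribution of $M\Lambda$ to $D(x,y)$ is $M$ times the length of $[-1,1]\setminus[x,x+y]$, which is $M\min(s,2)$. If $s=0$, write $x=-1-\gamma a$ and $x+y=1+\gamma b$ with $a,b\ge0$. Then the contribution of $\sigma$ is $p(b)+q(a)-p(a+b)\ge0$. Moving $x$ by a distance $s$ changes the contribution of $\sigma$ by at most $\min(32s/\gamma,120)\le M\min(s,2)$. This proves \eqref{eq:theta}.

In \eqref{eq:gain} the terms coming from $\Lambda$ cancel, because $\E A_1+\E A_2=\E A_3$. What remains is $\E p(3+A_2)+\E q(5+A_1)-\E p(8+A_3)$. By \eqref{eq:q} this is at most $\E v(A_2)+\E u(A_1)-\E w(A_3)<-\gamma/2$.
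\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lc}]
Only (ii) remains. We first bound $\int D\,d\mu$.

A short jump starts and lands in $[-1,1]$ and has $y\le2$, so $D=0$.

A long jump starts in $[-1,1]$. If $y\le2$ it lands at $y/2+\xi$, and if $y>2$ it lands at $y-1+\xi$. In both cases $D\le L\tau$, and $D=0$ unless $y>2-2\tau$. By \eqref{eq:tail},
\[
\int D\,d\mu_2\ \le\ CL\tau\,(3/4)^N\ \le\ C\gamma^9(3/4)^N .
\]

A tiny jump has $D\le L\eps$, and $D=0$ unless $|x|>1-\eps$. Hence
\[
\int D\,d\mu_3\ \le\ CL\eps\,c_k(3/4)^k\ \le\ Ck\gamma^{-1}3^{-r}(3/4)^N .
\]

Since $\delta\gamma=\gamma^8(3/4)^N$, these bounds give $\int D\,d\mu\le\delta\gamma/4$. Together with \eqref{eq:FGH}, \eqref{eq:gain} and $Z\le2$, we obtain
\[
\int\theta\,dH-\int\theta\,dF-\int\theta(y-1)\,G(dy)\ \le\ -\delta\gamma/8 .
\]
On the other hand, every coupling of $F$, $G$ and $H$ has $Y\ge0$, and then \eqref{eq:theta} gives
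\[
\theta(S)-\theta(X)-\theta(Y-1)\ \ge\ -L\,|X+Y-S| .
\]
Taking expectations, $\Delta(T_\ell)\ge\delta\gamma/(8L)=\gamma^9(3/4)^N/608\ge2^{-\ell^3}$.
\end{proof}

\section{One unimodal density}\label{sec:uni}

For complete mixability the three marginals of the copy must sit inside one law. We place them far apart, on the slopes of a trapezoid. A narrow peak at the mode then uses up the trapezoid in mirror-image pairs.

\begin{thm}[Unimodal embedding]\label{thm:uni}
Fix $n\ge3$. There is $\ell_n$ such that, for every balanced triple $T_0$ on $[-\frac12,\frac12]$ and every $\ell\ge\ell_n$, the law $P$ constructed below has a bounded unimodal density. Moreover:
\begin{enumerate}[label=(\roman*)]
\item if $\Delta(T_0)=0$, then $P$ is $n$-completely mixable;
\item if $\Delta(T_0)\ge2^{-\ell}$, then $P$ is not $n$-completely mixable;
\item if the laws of $T_0$ are elementary, the density of $P$ is piecewise polynomial and can be computed in time polynomial in $\ell$ and the size of $T_0$.
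\end{enumerate}
\end{thm}

\begin{proof}
In this proof $\delta=\gamma^4$ and $\eps=\gamma^6$, and $\ell$ is large in terms of $n$.

\emph{Step 1: construction.} Let $W$ be the sum of independent uniform variables on $[-50,60]$ and $[-45,45]$. Its density is symmetric about $5$, is constant on $[-5,15]$, and has slopes $\pm1/9900$ on the rest of $[-95,105]$. Let $E_1,\dots,E_{n-2}$ be uniform on $[-\eps,\eps]$, independent of each other and of all other variables. Put
\[
(z_1,z_2,z_3)=(-50,-20,80),\qquad (B_1,B_2,B_3)=(A_1,A_2,-A_3).
\]
Consider the two random vectors in $\R^n$
\begin{align*}
\mathbf V&=\Bigl(W,\ 10-W-\sum_{i\le n-2}E_i,\ E_1,\dots,E_{n-2}\Bigr),\\
\mathbf V'&=\Bigl(z_1+B_1,\ z_2+B_2,\ z_3+B_3-\sum_{i\le n-3}E_i,\ E_1,\dots,E_{n-3}\Bigr).
\end{align*}
Let $P$ be the law of a uniformly chosen coordinate of $\mathbf V$ with probability $1-\delta$, and of $\mathbf V'$ with probability $\delta$. Its mean is $10/n$, and (iii) is clear. The coordinates of $\mathbf V$ add up to $10$. If $T_0$ is attainable, the same can be arranged for $\mathbf V'$, by Lemma~\ref{lem:cert}(i). Permuting the coordinates uniformly at random then proves (i).

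\emph{Step 2: unimodality.} Every coordinate of $\mathbf V$, and every $E_i$, has a density that is nondecreasing to the left of $0$ and nonincreasing to the right of $0$. The remaining three coordinates of $\mathbf V'$ lie in the \emph{windows} $[z_i-2,z_i+2]$. On these windows $\mathbf V$ contributes a slope of absolute value at least $c/n$. By \eqref{eq:gbound}, $\mathbf V'$ contributes a slope of absolute value at most $C\delta\gamma^{-3}/n=C\gamma/n$. So the density of $P$ is unimodal with mode $0$.

\emph{Step 3: a potential.} Assume $\Delta(T_0)\ge\gamma$. With $u,v,w$ from Lemma~\ref{lem:cert}(ii), put $u_1=u$, $u_2=v$ and $u_3(b)=-w(-b)$. Then $\sum_iu_i(b_i)\ge-|b_1+b_2+b_3|$ for all real $b_i$, and $\sum_i\E u_i(B_i)<-\gamma/2$. Define
\[
\psi_0(x)=-\frac n{30}\sum_{i=1}^3\zeta(x-z_i)\bigl(10-u_i(x-z_i)\bigr),\qquad \psi(x)=\psi_0(x)-\psi_0(10-x).
\]
The three windows and their mirror images under $x\mapsto10-x$ are six disjoint intervals, none of which meets $[-1,11]$. So $\psi$ is $n$-Lipschitz, $\psi(10-x)=-\psi(x)$, $\psi=0$ on $[-1,11]$, and $\psi\ge\psi_0\ge-n/2$. Outside the windows $\psi\ge0$. Let
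\[
\phi(x)=-2\quad(|x|\le\eps),\qquad \phi(x)=n-2+\psi(x)\quad(|x|>\eps).
\]

Suppose $x_1+\dots+x_n=10$, and that exactly $j$ of the entries lie outside $[-\eps,\eps]$. Then $j\ge1$, these $j$ entries add up to within $n\eps$ of $10$, and
\[
\sum_{i}\phi(x_i)=n(j-2)+\sum_i\psi(x_i).
\]
We bound this quantity in each case.
\begin{itemize}
\item If $j=1$, one entry is within $n\eps$ of $10$, and the quantity equals $-n$.
\item If $j=2$, it is at least $-n^2\eps$, by the antisymmetry of $\psi$.
\item If $j=3$ and at most two entries lie in windows, it is at least $0$.
\item If $j=3$ and all three lie in windows, there is one in each window, since every other sum of three centers is at least $30$ away from $10$. Writing these entries as $z_i+b_i$, the quantity is at least $\frac n{30}\sum_iu_i(b_i)\ge-n^2\eps$.
\item If $j\ge4$, it is at least $n(j-2)-jn/2\ge0$.
\end{itemize}
The density of $P$ near $10$ is at most $1$. So in any coupling of $n$ copies of $P$ with sum $10$, the case $j=1$ has probability at most $2n^2\eps$. Hence complete mixability of $P$ would imply
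\begin{equation}\label{eq:lower}
n\int\phi\,dP\ \ge\ -3n^3\eps .
\end{equation}

\emph{Step 4: the inequality fails.} We have $\phi\le n-2+\psi$ everywhere. So the sum of $\phi$ over the coordinates of $\mathbf V$ is at most $n^2\eps$. The sum over the coordinates of $\mathbf V'$ is at most $\frac n{30}\sum_iu_i(B_i)+n^2\eps$. Therefore
\[
n\int\phi\,dP\ \le\ -\frac{n\gamma^5}{60}+n^2\gamma^6,
\]
which contradicts \eqref{eq:lower} for large $\ell$. This proves (ii).
\end{proof}

\section{Mixability is PSPACE-hard}\label{sec:hard}

\subsection{A hard family of triples}
A \emph{bounded one-counter automaton} has locations $1,\dots,Q$, a bound $B$, and a list of transitions $(i,a,i')$ with $a\in\Z$ and $|a|\le B$. Numbers are written in binary. A \emph{configuration} is a pair $(i,h)$ with $h\in\{0,\dots,B\}$. The transition $(i,a,i')$ leads from $(i,h)$ to $(i',h+a)$, provided that the latter is a configuration. Fearnley and Jurdzi\'nski \cite{FJ} proved that deciding whether one given configuration is reachable from another is PSPACE-complete.

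Their transitions may also carry a test $h_1\le h\le h_2$. Such a test is simulated by adding $-h_1$, $h_1$, $B-h_2$ and $h_2-B$ in turn, through new locations. In the same way we may assume that every transition has $i\ne i'$. We also assume that there is at least one transition.

\begin{prop}[Counters as couplings]\label{prop:counter}
From a reachability instance one can compute, in polynomial time, a balanced triple $T_0$ of elementary laws on $[-\frac12,\frac12]$ and an integer $\ell$ of polynomial magnitude, such that $\Delta(T_0)=0$ if the target is reachable and $\Delta(T_0)\ge2^{-\ell}$ otherwise.
\end{prop}

\begin{proof}
\emph{Encoding.} Encode $(i,h)$ by $(2B+1)2^i+h$. The codes form a set $V_0$, a union of $Q$ integer intervals inside $[0,D]$, where $D=(2B+1)2^{Q+1}$. Let $v_0$ and $v_*$ be the codes of the start and the target. Encode the transition $(i,a,i')$ by the step $(2B+1)(2^{i'}-2^i)+a$. These steps form a set $\mathcal S\subset[-D,D]\setminus\{0\}$.

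Suppose that this step leads from the code of $(j,h)$ to the code of $(j',h')$. Since $|h+a-h'|\le2B$, we get $h'=h+a$ and $2^j+2^{i'}=2^i+2^{j'}$. As $i\ne i'$, this forces $j=i$ and $j'=i'$. So the moves inside $V_0$ with steps in $\mathcal S$ are exactly the moves of the automaton.

Put $V=V_0\cup\{5D,\dots,10D\}$, $\kappa=3D|\mathcal S|$ and $K=\kappa|V|+2$, and let $\mathbf 1_V$ be counting measure on $V$. Define three measures of mass $K$:
\begin{gather*}
\alpha=(K-\kappa)\,\delta_0+D\sum_{t\in\mathcal S}\bigl(\delta_t+\delta_{3D}+\delta_{-3D-t}\bigr),\\
\beta=\kappa\mathbf 1_V+\delta_{v_0}+\delta_{6D+v_*},\qquad \beta'=\kappa\mathbf 1_V+\delta_{v_*}+\delta_{6D+v_0}.
\end{gather*}
Let $\mathcal U$ be the uniform law on $[0,1)$. The triple $(\alpha/K,\ \beta*\mathcal U/K,\ \beta'*\mathcal U/K)$ is balanced, and its laws are elementary of polynomial size. Let $T_0$ be its image under the scaling by $1/(22D)$. We work with the unscaled triple.

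\emph{Reachable target.} Take a simple path from $v_0$ to $v_*$. It uses each step $t\in\mathcal S$ some number $n_t\le D$ of times. Add a return path from $6D+v_*$ to $6D+v_0$ that undoes each step $t$ by the two steps $3D$ and $-3D-t$. For each $t$, also add $D-n_t$ copies of the cycle $6D\to6D+t\to9D+t\to6D$.

These $\kappa$ moves stay in $V$, and their steps reproduce the part of $\alpha$ away from $0$. At each $v\in V$, departures minus arrivals equal $\beta(\{v\})-\beta'(\{v\})$, and there are at most $\kappa\le\beta(\{v\})$ departures. So we can add moves of step $0$ until the departures are $\beta$ and the arrivals are $\beta'$. Choose one of the $K$ moves uniformly at random, and add the same independent variable with law $\mathcal U$ to both of its ends. This shows that the triple is attainable.

\emph{Unreachable target.} Let $\mathcal R\subset V_0$ be the set of codes reachable from $v_0$. The steps $3D$ and $-3D-t$ take $V_0$ outside $V$, and no step in $\mathcal S$ takes $V_0$ to $V\setminus V_0$. Hence a step in the support of $\alpha$ that starts in $\mathcal R$ and ends in $V$ ends in $\mathcal R$.

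Put $f(x)=\dist(x,\Z)$ if $\lfloor x\rfloor\in\mathcal R$, and $f(x)=0$ otherwise. For $t$ in the support of $\alpha$ and $\lfloor x\rfloor,\lfloor z\rfloor\in V$, we claim that
\[
f(x)-f(z)\le|t+x-z| .
\]
This is trivial if $\lfloor x\rfloor\notin\mathcal R$. If both integer parts lie in $\mathcal R$, it holds because $\dist(\cdot,\Z)$ is $1$-Lipschitz and $1$-periodic. In the remaining case $\lfloor t+x\rfloor\ne\lfloor z\rfloor$, so an integer lies between $t+x$ and $z$, and the claim follows.

Since $\beta(\mathcal R)-\beta'(\mathcal R)=1$, taking expectations shows that the unscaled defect is at least $1/(4K)$. So $\Delta(T_0)\ge1/(88DK)$, and we take $\ell=\lceil\log_2(88DK)\rceil$.
\end{proof}

\subsection{Consequences for mixability and risk bounds}

\begin{thm}[Hardness]\label{thm:hard}
Fix $n\ge3$. The following problems are PSPACE-hard for piecewise polynomial densities.
\begin{enumerate}[label=(\roman*)]
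\item Given log-concave $F$, $G$ and $H$, decide whether $H$ is the law of $X+Y$ for some $X\sim F$ and $Y\sim G$.
\item Given $n$ log-concave densities, decide whether they are jointly mixable.
\item Given a unimodal density, decide whether it is $n$-completely mixable.
\end{enumerate}
\end{thm}

\begin{proof}
Take $T_0$ and $\ell$ from Proposition~\ref{prop:counter}, and increase $\ell$ to $\max(\ell_0,\ell_n)$ if necessary. Theorem~\ref{thm:lc} gives (i), and Theorem~\ref{thm:uni} gives (iii).

For (ii), let $X$, $Y$, $S$ have the laws of $T_\ell$. Let $E_4,\dots,E_n$ be uniform on $[-s,s]$, where $s=2^{-\ell^3}/(4n)$, independent of each other and of $(X,Y,S)$. Take the laws of
\[
X-\textstyle\sum_{i\ge4}E_i,\quad Y,\quad -S,\quad E_4,\ \dots,\ E_n .
\]
They are log-concave and piecewise polynomial, and their means add up to $0$. If $T_\ell$ is attainable, they are jointly mixable. If $\Delta(T_\ell)\ge2^{-\ell^3}$, then by gluing, the sum $\Sigma$ under any coupling of these laws satisfies
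\begin{equation}\label{eq:gap}
\E|\Sigma|\ \ge\ 2^{-\ell^3}-2ns\ =\ 2^{-\ell^3-1}.
\end{equation}
So they are not jointly mixable.
\end{proof}

Unless $\mathrm{P}=\mathrm{PSPACE}$, then, no criterion for these problems can be evaluated in polynomial time. Unless $\mathrm{NP}=\mathrm{PSPACE}$, neither mixability nor its failure always has a proof of polynomial length that can be checked in polynomial time.

For a random variable $\Sigma$ with quantile function $q_\Sigma$, the expected shortfall at level $a\in(0,1)$ is $\mathrm{ES}_a(\Sigma)=\frac1{1-a}\int_a^1q_\Sigma$.

\begin{cor}[Risk bounds]\label{cor:risk}
Fix $n\ge3$ and $a\in(0,1)$. Given $n$ log-concave piecewise polynomial densities and an integer $b$ in unary, it is PSPACE-hard to compute, within $2^{-b}$, any one of
\[
\min\operatorname{Var}\Sigma,\qquad \min\E\Sigma^+,\qquad \min\mathrm{ES}_a(\Sigma),\qquad \max\operatorname{ess\,inf}\Sigma,
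\]
where $\Sigma$ is the sum and the extrema are over all couplings.
\end{cor}

\begin{proof}
In the instances built for Theorem~\ref{thm:hard}(ii) we have $\E\Sigma=0$, and all four values are $0$ in the mixable case. Otherwise \eqref{eq:gap} holds for every coupling. Now
\[
\operatorname{Var}\Sigma\ge(\E|\Sigma|)^2,\qquad \E\Sigma^+=\tfrac12\E|\Sigma|,\qquad \operatorname{ess\,inf}\Sigma\le-\tfrac12\E|\Sigma| .
\]
The function $a\mapsto\int_a^1q_\Sigma$ is concave, vanishes at $0$ and $1$, and has maximum $\E\Sigma^+$. So it is at least $\min(a,1-a)\,\E\Sigma^+$. Hence $b=O(\ell^3)$ distinguishes the two cases.
\end{proof}

\section{Potentials need many pieces}\label{sec:pieces}

By duality, mixability is characterized by \emph{potential inequalities}. For a triple $(F,G,H)$ these are
\begin{equation}\label{eq:pot3}
\int w\,dH\le\int u\,dF+\int v\,dG,
\end{equation}
for bounded Borel $u,v,w$ with $w(x+y)\le u(x)+v(y)$ whenever $x$, $y$ and $x+y$ lie in the respective supports. For $n$-complete mixability of a law $P$ they are
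\begin{equation}\label{eq:potn}
\int u\,dP\ge0,
\end{equation}
for bounded Borel $u$ with $\sum_iu(x_i)\ge0$ whenever $x_1,\dots,x_n$ lie in the support of $P$ and average to its mean.

Say that a function has \emph{complexity at most $d$} if it is piecewise polynomial with at most $d$ pieces, each of degree at most $d$. Jumps are allowed. For two uniform summands, \cite{CK} uses two-point laws to show that staircases with a bounded number of steps do not suffice. The embeddings give a statement of this kind with no atoms at all.

\begin{thm}[No bounded family of inequalities]\label{thm:pieces}
Let $d\ge1$ and $n\ge3$.
\begin{enumerate}[label=(\roman*)]
\item There is a balanced log-concave triple that is not attainable and satisfies every inequality \eqref{eq:pot3} in which $v$ has complexity at most $d$.
\item There is a bounded unimodal density that is not $n$-completely mixable and satisfies every inequality \eqref{eq:potn} in which $u$ has complexity at most $d$.
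\end{enumerate}
\end{thm}

\begin{proof}
\emph{Step 1: a parity obstruction.} Let $\omega^+$ and $\omega^-$ be the laws with masses $2^{-d}\binom{d+1}h$ at the even and at the odd $h\in\{0,\dots,d+1\}$, respectively. The signed measure $\omega=\omega^+-\omega^-$ is a multiple of a finite difference of order $d+1$, so it annihilates polynomials of degree at most $d$. For $1\le i\le d$ put $t_i=2(d+2)i$, and let $\omega_i$ and $\omega_i^\pm$ be the translates of $\omega$ and $\omega^\pm$ by $t_i$. Let $\beta$ give mass $2d$ to each of $0,\dots,t_d+d+1$, let $K$ be its total mass, and put
\[
\alpha=(K-2d)\,\delta_0+\sum_{i=1}^d(\delta_{t_i}+\delta_{-t_i}).
\]
After division by $K$, the triple $(\alpha,\beta,\beta+\omega)$ is balanced. It is not attainable, because all steps are even while $\beta$ and $\beta+\omega$ give different masses to the even integers.

However, $(\alpha,\beta,\beta+\omega-\omega_i)$ is attainable for each $i$. For each $j\ne i$, move $\omega^+$ by $t_j$ and $\omega_j^+$ by $-t_j$, which has no net effect. Also move $\omega^-$ by $t_i$ and $\omega_i^+$ by $-t_i$, with net effect $\omega-\omega_i$. The total mass moved is $2d$, so it can be taken from $\beta$. Leave the rest of $\beta$ in place.

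\emph{Step 2: embedding.} Scale these triples into $[-\frac12,\frac12]$ by a common factor. Apply Theorem~\ref{thm:lc} to each of them, with the same large $\ell$. The first gives a log-concave triple $(F,G,H)$ that is not attainable. The others give attainable triples $(F,G_i,H)$ with the same supports.

By \eqref{eq:g} and \eqref{eq:FGH}, $G-G_i$ is a multiple of an affine image of $\omega_i$, convolved with a density. So it has a density and annihilates polynomials of degree at most $d$. For large $\ell$, the $d$ measures $G-G_i$ are carried by pairwise disjoint closed intervals.

A function $v$ of complexity at most $d$ has at most $d-1$ breakpoints, so it is a polynomial on one of these intervals. For that $i$ we have $\int v\,dG=\int v\,dG_i$. Since \eqref{eq:pot3} holds for $(F,G_i,H)$, it holds for $(F,G,H)$. This proves (i).

For (ii), use Theorem~\ref{thm:uni} instead. It gives a law $P$ that is not $n$-completely mixable, and $n$-completely mixable laws $P_i$ with the same mean and support. The differences $P-P_i$ again have densities, annihilate polynomials of degree at most $d$, and are carried by disjoint intervals. The same argument applies.
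\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

The criteria for decreasing densities, and for unimodal sums of two uniforms, do not extend to a simple criterion for unimodal or log-concave marginals. The negative results concern exact answers and high precision. For fixed $n$ and supports in a fixed interval, rounding to a grid computes the defect within $\eta$ by a linear program of size polynomial in $1/\eta$. Corollary~\ref{cor:risk} says that, unless $\mathrm{P}=\mathrm{PSPACE}$, this cannot be improved to a time polynomial in $\log(1/\eta)$.

The main case not covered here is complete mixability of a \emph{single} log-concave density. Theorem~\ref{thm:lc} uses three different laws with carefully matched tails, and the density in Theorem~\ref{thm:uni} is far from log-concave. A tractable criterion for this case is not ruled out.

A second question is the exact complexity. We have proved only a lower bound. We do not know whether joint mixability of three log-concave piecewise polynomial densities is decidable.

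A third concerns worst-case Value-at-Risk. Corollary~\ref{cor:risk} covers its limiting case, the largest essential infimum of the sum. At a fixed level the problem involves only the upper tails of the marginals, and the hard instances would have to be upper tails of log-concave laws. Our construction does not provide that.

\end{document}
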